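# An elementary proof of rectifiability for the two-phase singular set of the vectorial Bernoulli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis, Engelstein, Spolaor and Velichkov used Naber–Valtorta theory to prove that the rank-$j$ stratum of the two-phase singular set of a vectorial Bernoulli minimizer is $(d-j)$-rectifiable with locally finite measure. We give a short proof based on the Alt–Caffarelli–Friedman formula, harmonic replacement and one explicit inner variation. The proof gives more: each stratum lies locally in a single $C^1$ manifold, and the blow-up is unique at every two-phase singular point.

## 1. Introduction

Let $D\subset\mathbb R^d$ be open, and let $\Lambda\in C^{0,\alpha}(\mathbb R^d)$ be bounded between two positive constants. Let $U=(u_1,\dots,u_k):D\to\mathbb R^k$ be a local minimizer of
$$J(U)=\int |\nabla U|^2+\Lambda\,\mathbf 1_{\{U\ne0\}}.$$
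Put $Z=\{U=0\}$. The *two-phase singular set* $\Sigma$ is the set of points of $Z$ at which $Z$ has Lebesgue density $0$. It is called $\mathrm{Sing}_2(\partial\Omega_U)$ in [DESV]. We assume $d\ge2$, since for $d=1$ the function $|U|$ is convex and everything is trivial.

We start from the same two basic facts as [DESV]. They are proved in [MTV, §2] for constant $\Lambda$, and the extension to Hölder $\Lambda$ is standard.

* $U$ is locally Lipschitz, and harmonic in $D\setminus Z$.
* If $x\in\Sigma$ and $r_n\to0$, a subsequence of $U(x+r_n\,\cdot)/r_n$ converges, locally uniformly and strongly in $H^1_{\rm loc}$, to a linear map $y\mapsto Ay$ with $A\neq0$. This map is a local minimizer in $\mathbb R^d$ for the constant weight $\Lambda(x)$.

We call the $k\times d$ matrix $A$ a *blow-up* at $x$. Its rank depends only on $x$ ([MTV]; this is reproved below). The stratum $S_j$ is the set of points of $\Sigma$ where the rank is $j$.

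### Previous results

Mazzoleni, Terracini and Velichkov [MTV] proved that $\Sigma$ is closed, that it has locally finite $\mathcal H^{d-1}$ measure, and that $\dim_{\mathcal H}S_j\le d-j$. The main theorem of [DESV] states that $S_j$ is $(d-j)$-rectifiable and has locally finite $\mathcal H^{d-j}$ measure. Its corollary is uniqueness of the blow-up at $\mathcal H^{d-1}$-almost every point of $\Sigma$. Uniqueness at every point was known for $d=2$ [SpV]. Siclari and Velichkov [SV1, SV2] recently classified the linear minimizers.

The proof in [DESV] is the only one I know that covers all strata. It uses the Weiss formula, a quantitative splitting lemma and an estimate for Jones $\beta$-numbers. It then invokes the covering argument and the Reifenberg theorems of Naber and Valtorta [NV]. The codimension-one theorem of Allen, Kriventsov and Neumayer [AKN] relies on the same theory. De Lellis and Fleschler [DF] showed how to bypass the covering step in such arguments, but they retain the $\beta$-number criterion and do not obtain finite measure.

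### Results

**Theorem 1.** *Every $x_0\in S_j$ has a neighbourhood in which all of $\Sigma$ lies in one $(d-j)$-dimensional Lipschitz graph. In particular, $S_j$ is $(d-j)$-rectifiable and has locally finite $\mathcal H^{d-j}$ measure. More precisely,*
$$D_j:=D\setminus(S_1\cup\dots\cup S_{j-1})$$
*is an open set containing $S_j$, and $\mathcal H^{d-j}(S_j\cap K)<\infty$ for every compact $K\subset D_j$.*

**Theorem 2.** *The blow-up $A_x$ is unique at every $x\in\Sigma$, and $x\mapsto A_x$ is continuous on $\Sigma$. The graphs in Theorem 1 can be taken of class $C^1$.*

The main contribution is the proof of Theorem 1, in §§2–5. It uses no Weiss formula, quantitative stratification, $\beta$-numbers or Reifenberg theorem. To my knowledge, the containment in a single graph and Theorem 2 are also new in this generality. They parallel Caffarelli's theorem on the singular set of the obstacle problem [C].

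The idea is as follows. The Alt–Caffarelli–Friedman formula shows that the density of $Z$ is summable over dyadic scales. Hence so is the squared oscillation $E$ of $\nabla U$. From one scale to the next, the mean gradient $A$ may change by $\sqrt E$, which need not be summable. But an inner variation shows that the change in $A^TA$ is linear in $E$. So $A^TA$ converges, and $\Sigma$ is tangent to the kernel of the limit.

**The meaning of "locally finite".** The argument of [DESV] bounds the measure of each quantitative stratum. On such a stratum the $j$-th singular value of the blow-ups is bounded below. We show in §5 that the singular values are continuous on $\Sigma$. Each such stratum therefore lies in a relatively closed subset of $D$ contained in $D_j$, and Theorem 1 recovers this finiteness as well.

One might ask for finiteness of all of $S_j$ on compact subsets of $D$, rather than $D_j$. This is the same statement when $j=1$. For $j\geq2$ it is not established in [DESV], and §7 shows that it is false in general for Hölder $\Lambda$. I do not know whether it holds for constant $\Lambda$.

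### Notation

We write $\langle f\rangle_B$ for the mean of $f$ over $B$, and set
$$A(x,r)=\langle\nabla U\rangle_{B_r(x)},\qquad E(x,r)=\big\langle|\nabla U-A(x,r)|^2\big\rangle_{B_r(x)},$$
$$\theta(x,r)=\frac{|Z\cap B_r(x)|}{|B_r|},\qquad \delta(x,r)=\frac1{d|B_1|}\int_{Z\cap B_r(x)}\frac{dy}{|y-x|^d}.$$
We omit $x$ when it is fixed. Balls are small and compactly contained in $D$. Constants may depend on $d$, $k$, $\Lambda$ and the local Lipschitz constant of $U$.

Summing a geometric series under the integral gives
$$\sum_{n\ge0}\theta(x,2^{-n}r)\le C\,\delta(x,r).\tag{1}$$
If $h$ is the harmonic replacement of $U$ in a ball $B$, minimality gives
$$\int_B|\nabla(U-h)|^2=\int_B\big(|\nabla U|^2-|\nabla h|^2\big)\le\int_{Z\cap B}\Lambda.\tag{2}$$
For $w\in H^1(B)$ and $f\in H^1_0(B)$, integration by parts gives
$$\int_B\partial_iw\,\partial_lf=\int_B\partial_lw\,\partial_if.\tag{3}$$

## 2. The density of the zero set is summable

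For an open set $\Gamma\subset\mathbb S^{d-1}$ with first Dirichlet eigenvalue $\lambda_1$, define $\gamma\ge0$ by $\gamma(\gamma+d-2)=\lambda_1$. We use the classical inequality behind the Alt–Caffarelli–Friedman formula.

**Friedland–Hayman inequality** ([FH]; see also [ACF, §5]). *If $\Gamma$ occupies a fraction $s\in(0,1)$ of the sphere, then $\gamma\ge2(1-s)$.*

For $s<1/4$ these references state the stronger bound $\frac12\log\frac1{4s}+\frac32$. For $d=2$ the inequality follows from $\gamma\ge1/(2s)$.

For $\sigma\in\mathbb R^k$ put
$$I_\pm(r)=\int_{B_r(x)}\frac{|\nabla(\sigma\cdot U)^\pm|^2}{|y-x|^{d-2}}\,dy,\qquad \Psi_\sigma(x,r)=\frac{c_d}{r}\big(I_+(r)I_-(r)\big)^{1/4}.$$
Here $c_d$ is chosen so that $\Psi_\sigma(0,r)=|A^T\sigma|$ when $U(y)=Ay$. Since $\nabla U$ is locally bounded, $\Psi_\sigma(x,r)$ is continuous in $x$.

**Lemma 3.** *If $A$ is a blow-up at $x\in\Sigma$, then*
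$$|A^T\sigma|\le e^{-\delta(x,r)}\,\Psi_\sigma(x,r).$$
*Moreover, $\Psi_\sigma(x,r_n)\to|A^T\sigma|$ along the sequence defining $A$. In particular, $\delta(x,r)<\infty$.*

*Proof.* The convergence follows from strong $H^1$ convergence and the gradient bound. For the inequality we repeat the computation of [ACF], keeping one term that is usually discarded.

Assume $x=0$ and $A^T\sigma\ne0$. By the maximum principle, the sets $\{\pm\sigma\cdot U>0\}$ occupy positive fractions $s_\pm(r)$ of every sphere $\partial B_r$. Let $\gamma_\pm(r)$ be the corresponding exponents. For almost every $r$, after scaling to $r=1$, the function $u=(\sigma\cdot U)^\pm$ satisfies
$$I_\pm\le\int_{\partial B_1}\Big(u\,\partial_ru+\frac{d-2}2u^2\Big)\le\frac1{2\gamma_\pm}\int_{\partial B_1}\Big((\partial_ru)^2+\gamma_\pm(\gamma_\pm+d-2)u^2\Big)\le\frac{I_\pm'}{2\gamma_\pm}.$$
The first inequality comes from testing $\Delta u^2\geq2|\nabla u|^2$ against $|y|^{2-d}$. By Friedland–Hayman,
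$$r\,\partial_r\log\Psi_\sigma\ge\frac{\gamma_++\gamma_-}2-1\ge1-s_+-s_-\ge\frac{\mathcal H^{d-1}(Z\cap\partial B_r)}{\mathcal H^{d-1}(\partial B_r)}.$$
Divide by $r$, integrate from $r_n$ to $r$, and let $n\to\infty$. ∎

## 3. From one scale to the next

**Lemma 4.** *At every $x\in\Sigma$,*
$$E(r/2)\le\tfrac12E(r)+C\theta(r),\tag{4}$$
$$\big|A(r)^T\big(A(r/2)-A(r)\big)\big|\le C\big(E(r)+\theta(r)+r^{\alpha/2}\big).\tag{5}$$

*Proof.* Rescale $B_r(x)$ to $B_1$, so that $\Lambda$ has oscillation at most $Cr^\alpha$. Write $A,E,\theta$ for the quantities on $B_1$, and put $V=U-Ay$.

Let $h$ be the harmonic replacement of $U$. The harmonic function $\nabla h-A$ has mean zero, so it vanishes at $0$. Expanding it in homogeneous harmonic polynomials gives
$$\langle|\nabla h-A|^2\rangle_{B_{1/2}}\le\tfrac14\langle|\nabla h-A|^2\rangle_{B_1}\le\tfrac14E.$$
With (2) this yields $\langle|\nabla U-A|^2\rangle_{B_{1/2}}\le\frac12E+C\theta$, which implies (4).

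Next fix a Lipschitz vector field $X$ vanishing on $\partial B_1$. Compare $U$ with $U\circ(\mathrm{id}+tX)^{-1}$ for $|t|\le t_0(X)$. The Dirichlet energy changes by $-tQ+O(t^2)$, where
$$Q=\int_{B_1}2\,\nabla U:(\nabla U\,\nabla X)-|\nabla U|^2\operatorname{div}X.$$
The new zero set is $(\mathrm{id}+tX)(Z)$, so the volume term changes by $O(|t|\theta+r^\alpha)$. Minimality with $t=\pm t_0r^{\alpha/2}$ gives $|Q|\le C(\theta+r^{\alpha/2})$.

Insert $\nabla U=A+\nabla V$ into $Q$. The terms without $V$ integrate to zero, and the terms quadratic in $V$ are $O(E)$. With $W=A^TV$, the linear terms are
$$2\int_{B_1}\nabla W:\nabla X+\operatorname{tr}(\nabla W\,\nabla X)-\operatorname{div}W\operatorname{div}X.$$
The last two cancel by (3). Hence
$$\Big|\int_{B_1}\nabla W:\nabla X\Big|\le C(E+\theta+r^{\alpha/2}).\tag{6}$$

To choose $X$, let
$$\eta(y)=\frac{\min\{2^d,|y|^{-d}\}-1}{d|B_1|}.$$
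The field $\eta(y)y$ is Lipschitz, vanishes on $\partial B_1$ and has symmetric gradient. Its divergence is $\mathbf 1_{B_{1/2}}/|B_{1/2}|-1/|B_1|$. So (3) gives, for every $w\in H^1(B_1)$,
$$\int_{B_1}\nabla w\cdot\nabla(\eta y_i)=\int_{B_1}\partial_iw\,\operatorname{div}(\eta y)=\langle\partial_iw\rangle_{B_{1/2}}-\langle\partial_iw\rangle_{B_1}.\tag{7}$$
For $X=\eta y_ie_l$, the integral in (6) is therefore the $(l,i)$ entry of $A^T(A(1/2)-A)$. This proves (5). ∎

## 4. Uniformity in the base point

Lemmas 3 and 4 control each point of $\Sigma$ separately. To obtain a single graph, and hence finite measure, we need $\delta(x,r)\to0$ locally uniformly on $\Sigma$.

Let $\|A\|_*$ be the sum of the singular values of $A$. Part (a) below is due to Siclari and Velichkov [SV2]. We include a short proof by the obstacle problem, a route they sketch (see also [LJL]). Part (b) is a sharp-threshold version of an iteration of De Philippis, Hirsch and Nahon [DHN], who also use an estimate like (4).

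**Lemma 5.** *Let $A$ be a blow-up at $x\in\Sigma$.*

*(a) $\|A\|_*^2\ge\Lambda(x)$.*

*(b) If $\|A\|_*^2>\Lambda(x)$, then $Z$ has measure zero near $x$.*

*Proof.* After orthogonal changes of coordinates, $Ay=(a_1y_1,\dots,a_jy_j,0,\dots,0)$ with $a_i>0$. Put $a=\sum a_i=\|A\|_*$.

(a) Let $p=\frac12\sum a_iy_i^2$ on $\mathbb R^j$. Let $v\geq0$ solve the classical obstacle problem in the unit ball of $\mathbb R^j$, with obstacle $\varepsilon-p$ and zero boundary values. Thus $v\in C^1\cap H^2$ and $-\Delta v=a\mathbf 1_T$, where
$$T=\{v=\varepsilon-p\}\subset\{p\le\varepsilon\}.$$
We have $\nabla v=-\nabla p$ on $T$, and $|T|>0$ because $v(0)>0$.

For small $\varepsilon$, Green's representation gives $|v|+|\nabla v|\le C|T|$ on $B_{3/4}\setminus B_{1/2}$. Take $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and put $F=\nabla(\chi v)$. If $a^2<\Lambda(x)$, then for small $\varepsilon$
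$$\int|\nabla F|^2=\int|\Delta(\chi v)|^2\le a^2|T|+C|T|^2<\Lambda(x)|T|.$$

Write $y=(y',y'')\in\mathbb R^j\times\mathbb R^{d-j}$. Let $\chi_R(y'')$ be a $1$-Lipschitz cutoff between $B_R$ and $B_{R+1}$, omitted if $j=d$. The competitor $Ay+\chi_R(y'')(F(y'),0)$ vanishes on $T\times B_R$. It lowers the energy of $Ay$ by at least $cR^{d-j}-CR^{d-j-1}$ with $c>0$. For large $R$ this contradicts minimality.

(b) Choose $b\in(0,a)$ and $q\in(0,1)$ with $\Lambda(x)<q^{d+2}b^2$. Given $\varepsilon>0$, rescale along the blow-up sequence so that
$$\int_{B_2}|\nabla U-A|^2+|Z\cap B_2|\le\varepsilon^2,\qquad \Lambda\le q^{d+2}b^2\ \text{ on }B_2.$$
Write $\operatorname{div}'V=\sum_{i\le j}\partial_iv_i$. By (3), $\int(\operatorname{div}'V)^2\le\int|\nabla V|^2$ for $V\in H_0^1$.

Fix $y\in B_1$. Let $B^n=B_{q^n}(y)$ and $\theta_n=\theta(y,q^n)$, and let $h_n$ be the harmonic replacement of $U$ in $B^n$. Since $h_n-h_{n-1}$ is the harmonic replacement of $U-h_{n-1}$ in $B^n$, interior estimates and (2) give
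$$\sup_{B^1}|\nabla h_0-A|\le C_q\varepsilon,\qquad \sup_{B^{n+1}}|\nabla h_n-\nabla h_{n-1}|\le C_q\sqrt{\theta_{n-1}}.$$

We show by induction that $\theta_n\le q^{2n}\theta_0$. If this holds up to $n$, summing gives $|\nabla h_n-A|\le C_q'\varepsilon$ on $B^{n+1}$. So $\operatorname{div}'h_n\ge b$ there, provided $\varepsilon$ is small, independently of $n$ and $y$. Since $\nabla U=0$ almost everywhere on $Z$, (2) gives
$$b^2|Z\cap B^{n+1}|\le\int_{B^n}\big(\operatorname{div}'(U-h_n)\big)^2\le q^{d+2}b^2\,|Z\cap B^n|.$$
That is, $\theta_{n+1}\le q^2\theta_n$. Hence $Z$ has no density point in $B_1$. ∎

**Lemma 6.** *$\Sigma$ is closed in $D$, and $\delta(x,r)\to0$ as $r\to0$, uniformly on compact subsets of $\Sigma$.*

*Proof.* Let $x_n\in\Sigma$ with $x_n\to x\in D$, and let $r_n\to0$. Let $A_n$ be a blow-up at $x_n$. Passing to a subsequence, assume $A_n\to\bar A$ and $\delta(x_n,r_n)\to t\in[0,\infty]$. We must show that $x\in\Sigma$ and $t=0$.

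By Lemma 5(a), $\|\bar A\|_*^2\ge\Lambda(x)$. For fixed $R$, Lemma 3 at $x_n$ and Fatou's lemma give
$$|\bar A^T\sigma|\le e^{-\max\{t,\,\delta(x,R)\}}\,\Psi_\sigma(x,R)\qquad\text{for all }\sigma.$$
As $\bar A\ne0$, we get $\delta(x,R)<\infty$. So $x\in\Sigma$ by (1).

Now let $R\to0$ along a sequence defining a blow-up $A$ at $x$. Then $|\bar A^T\sigma|\le e^{-t}|A^T\sigma|$ for all $\sigma$. By the min–max principle for singular values,
$$\sqrt{\Lambda(x)}\le\|\bar A\|_*\le e^{-t}\|A\|_*.$$
If $t>0$, Lemma 5(b) shows that $Z$ is null near $x$. Then $\delta(x_n,r_n)=0$ for large $n$, a contradiction. ∎

## 5. Proof of Theorem 1

Fix a compact $K\subset\Sigma$ and write $r_n=2^{-n}r$. By (1) and Lemma 6, $\sum_n\theta(x,r_n)\to0$ as $r\to0$, uniformly on $K$.

By (4), the finite number $\limsup_{r\to0}\sup_KE(\cdot,r)$ is at most half of itself, so it is zero. Also by (4), $\sum_nE(r_n)\le2E(r)+C\sum_n\theta(r_n)$. Therefore
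$$\sup_{x\in K}\ \sum_{n\ge0}\big(E(x,r_n)+\theta(x,r_n)+r_n^{\alpha/2}\big)\longrightarrow0\qquad(r\to0).\tag{8}$$

Let $G(x,r)=A(x,r)^TA(x,r)$. By Jensen's inequality,
$$|A(s)-A(r)|^2\le2^dE(r)\qquad\text{for } r/2\le s\le r.\tag{9}$$
With $A=A(r)$ and $N=A(r/2)-A(r)$, estimates (5) and (9) give
$$|G(r/2)-G(r)|=|A^TN+N^TA+N^TN|\le C\big(E(r)+\theta(r)+r^{\alpha/2}\big).$$
By (8) and (9), $G(x,r)$ converges uniformly on $K$ as $r\to0$. The limit $G_x$ is thus continuous on $\Sigma$. It equals $A^TA$ for every blow-up $A$ at $x$, so $S_j=\{x\in\Sigma:\operatorname{rank}G_x=j\}$.

Let $x\in K$ and $r=|y-x|$. Morrey's inequality with exponent $2d$, together with the gradient bound, gives
$$|U(y)-A(x,r)(y-x)|\le Cr\,E(x,r)^{1/(2d)}.\tag{10}$$

Fix $x_0\in S_j$ and apply (10) to $x,y\in\Sigma\cap B_\rho(x_0)$. Here $U(y)=0$, and $G(x,r)\to G_{x_0}$ uniformly as $\rho\to0$. Hence
$$G_{x_0}(y-x)\cdot(y-x)\le o(1)\,|y-x|^2\qquad(\rho\to0).$$
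Let $\pi$ be the orthogonal projection onto $(\ker G_{x_0})^\perp$. For small $\rho$ we obtain
$$|\pi(y-x)|\le\tfrac12|y-x|\qquad\text{for all }x,y\in\Sigma\cap B_\rho(x_0).$$
So $\Sigma\cap B_\rho(x_0)$ is the graph of a Lipschitz map on a subset of the $(d-j)$-plane $\ker G_{x_0}$. This map extends to a Lipschitz map on the whole plane. Countably many such balls cover $S_j$, so $S_j$ is rectifiable.

Finally, $D_j$ is open because $\Sigma$ is closed and $G_x$ is continuous. Near each point of $\Sigma\cap D_j$, the set $\Sigma$ lies in a Lipschitz graph of dimension at most $d-j$. Finiteness of the measure on compact subsets of $D_j$ follows by taking a finite cover. ∎

## 6. Proof of Theorem 2

We need one more variation. Return to the rescaled setting of Lemma 4, with $V=(v_1,\dots,v_k)$ and $N=A(1/2)-A$.

For small $t$, the map $U+t\eta u_ie_l$ has the same zero set as $U$. Hence $\int\nabla u_l\cdot\nabla(\eta u_i)=0$. Substituting $u_i=(Ay)_i+v_i$ and using (7), we get
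$$(NA^T)_{li}=-\int_{B_1}\nabla u_l\cdot\nabla(\eta v_i)=-\int_{B_1}\nabla v_l\cdot\nabla(\eta v_i).$$
Put $m(r)=|\langle U\rangle_{B_r(x)}|/r$, which is bounded because $U(x)=0$. Poincaré's inequality for $V$ gives, in the original scale,
$$|NA^T|\le C\big(E(r)+m(r)^2\big),\qquad m(r)\le\tfrac12m(r/2)+C\sqrt{E(r)}.$$
Squaring and iterating the second inequality gives $m(r)^2\le C\sum_n2^{-n}E(r_n)$. Hence $\sum_nm(r_n)^2\le C\sum_nE(r_n)$.

Now let $P(A)=AA^TA$. Then
$$P(A+N)-P(A)=(NA^T)A+A(N^TA)+A(A^TN)+O(|N|^2).$$
By (5), (8), (9) and the bounds just proved, $P(A(x,r))$ converges uniformly on compact subsets of $\Sigma$.

The map $P$ cubes the singular values and keeps the singular vectors. It is therefore injective, and a homeomorphism onto its image on each compact set of matrices. So $A(x,r)$ converges locally uniformly on $\Sigma$ to a continuous limit $A_x$. This limit is the unique blow-up.

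Let $K=\Sigma\cap\overline{B_\rho(x_0)}$ with $x_0\in S_j$. By (10), $|A_x(y-x)|=o(|y-x|)$ uniformly for $x,y\in K$. Whitney's extension theorem gives $F\in C^1(\mathbb R^d;\mathbb R^k)$ with $F(x)=0$ and $\nabla F(x)=A_x$ on $K$. Compose $F$ with the projection onto the range of $A_{x_0}$ and apply the implicit function theorem. ∎

## 7. The set $D_j$ cannot be replaced by $D$

This section is not used in the proofs above.

**Proposition 7.** *For $d=k=3$ there are a positive $\Lambda\in C^{0,1/4}$ and a local minimizer in a ball $D$ about $0$ such that $S_3$ accumulates at $0$. Thus $\mathcal H^0(S_3\cap B_r)=\infty$ for every $r>0$.*

*Proof.* **Step 1: a cusp.** Let $a=\frac{13}3+i$. On a small half-disc $H=\{\operatorname{Re}\zeta>0,\ |\zeta|<\varepsilon\}$ put
$$\phi(\zeta)=\zeta^2-\zeta^3+\psi(\zeta),\qquad\psi(\zeta)=i\big(\zeta^a/a+\zeta^{\bar a}/\bar a\big).$$
For $\zeta,\zeta'\in\overline H$ and $\rho=\max\{|\zeta|,|\zeta'|\}$, we claim that
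$$|\phi(\zeta)-\phi(\zeta')|\ge c\,|\zeta-\zeta'|\,\big(|\zeta+\zeta'|+\rho^2\big).\tag{11}$$
Indeed, the difference quotient of $\phi$ is $\zeta+\zeta'-(\zeta^2+\zeta\zeta'+\zeta'^2)+O(\rho^3)$. If $|\zeta+\zeta'|\ge4\rho^2$, the term $\zeta+\zeta'$ dominates. Otherwise the two points are $i\rho+O(\rho^2)$ and $-i\rho+O(\rho^2)$, and the quotient has real part at least $\rho^2/2$.

In particular $\phi$ is injective, and we regard $\zeta$ as a function of $z=\phi(\zeta)$.

**Step 2: the map.** Let $M=16$. For $(z,y)\in\phi(H)\times\mathbb R$ put
$$U(z,y)=\big(\operatorname{Im}\zeta^2,\ \ y\operatorname{Re}\zeta^{M+1},\ \ y^2\operatorname{Im}\zeta^M+h(\zeta)\big),$$
where
$$\Delta_\zeta h=-2|\phi'|^2\operatorname{Im}\zeta^M,\qquad h=0\ \text{ on }\{\operatorname{Re}\zeta=0\}.$$
Then $U$ is harmonic and vanishes where $\operatorname{Re}\zeta=0$.

We construct $h$ term by term. With $\zeta=re^{i\vartheta}$,
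$$|\phi'|^2=|2\zeta-3\zeta^2|^2+\operatorname{Re}\big[-8r^a\sin((a-2)\vartheta)+12r^{a+1}\sin((a-3)\vartheta)\big]+|\psi'|^2.$$
For the first term, take the polynomial solution with zero Cauchy data on $\operatorname{Re}\zeta=0$. It is odd in $\operatorname{Im}\zeta$.

The other terms give finitely many right-hand sides $r^{p-2}g(\vartheta)$ with $p\notin\mathbb Z$. Each has a unique solution $r^pf(\vartheta)$ with $f''+p^2f=g$ and $f(\pm\pi/2)=0$. The terms from $|\psi'|^2$ have $\operatorname{Re}p=M+\frac{26}3$. For the two middle terms, put $n=2,3$, $b=a-n$ and $p=M+a+n$. Then $f$ is a nonzero multiple of
$$\frac{\cos((M-b)\vartheta)-(-1)^n\cos p\vartheta}{4a(M+n)}-\frac{\cos((M+b)\vartheta)-(-1)^n\cos p\vartheta}{4n(M+a)}.$$
So $f(0)=0$ for $n=2$, and $f(0)\ne0$ for $n=3$. On the positive real axis, therefore,
$$h(r)=r^{M+22/3}\big(c_1\cos(\log r+c_2)+O(r^{4/3})\big),\qquad c_1\ne0,$$
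and this expansion can be differentiated.

Thus $h$ has simple zeros $t_n\downarrow0$ on the real axis. At $\zeta=t_n$, $y=0$, the map $U$ vanishes. Its Jacobian in the variables $(\operatorname{Im}\zeta,y,\operatorname{Re}\zeta)$ is triangular with nonzero diagonal, so these zeros have rank $3$.

Extend $U$ by zero to a Lipschitz map on a small ball $D$ about $0$. It remains to find $\Lambda$ for which $U$ is a minimizer.

**Step 3: extension across the cusp.** We use Whitney's theorem [St, Ch. VI] on the compact set $\phi(\overline H)$. We claim that, as functions of $z$, the function $v=\operatorname{Re}\zeta^2$ has a $C^{1,1/4}$ extension, and each $g\in\{\operatorname{Re}\zeta^{M+1},\operatorname{Im}\zeta^M,h\}$ has a $C^{2,1}$ extension.

Put $v_1=v-\operatorname{Re}z=\operatorname{Re}(\zeta^3-\psi)$. Then
$$|\nabla_z v_1|\le C|\zeta|,\qquad |D_z^2v_1|\le C/|\zeta|,\qquad |D_z^mg|\le C|\zeta|^{M-2m}\quad(m\le3).$$
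These bounds persist for the local continuations of the formulas to the disc of radius $c|\zeta|^2$ about $z$. Consider two points $z=\phi(\zeta)$ and $z'=\phi(\zeta')$ at distance $\ell$.

* If $\ell\le\rho^4$, then $|\zeta-\zeta'|\le C\rho^2$ by (11). Both points belong to one local continuation, and Taylor's theorem gives Whitney's conditions.
* If $\ell>\rho^4$, the derivatives of $g$ of order at most $2$ are $O(\ell^3)$ at both points, and $\nabla v_1=O(\ell^{1/4})$. Also $\operatorname{Re}w^{3/2}$ is continuous across the negative axis, hence $C\rho$-Lipschitz on $\{|w|\le\rho^2\}$. So (11) gives
$$|v_1(z)-v_1(z')|\le C\rho|\zeta^2-\zeta'^2|+C\rho^3|\zeta-\zeta'|\le C\rho\ell\le C\ell^{5/4}.$$

This proves the claim. In particular, $u_2$ and $u_3$ have $C^{2,1}$ extensions $\tilde u_2,\tilde u_3$ from $\phi(H)\times\mathbb R$ to $D$.

**Step 4: calibration.** Let $\xi$ be the matrix field with rows $(-\partial_2v,\partial_1v,0)$, $\nabla\tilde u_2$ and $\nabla\tilde u_3$. Then $\xi\in C^{0,1/4}$ and its row-wise divergence is Lipschitz. On $\{U\ne0\}$ we have $\xi=\nabla U$ and $\operatorname{div}\xi=0$.

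Since $|\xi(0)|=1$, we may shrink $D$ so that $|\xi|\ge\frac12$. Put
$$L=\sup_D|U|,\qquad \Lambda=|\xi|^2+2L|\operatorname{div}\xi|,$$
and extend $\Lambda$ to $\mathbb R^3$ with the same bounds.

Let $V$ be a competitor. Projecting its values onto the closed ball of radius $L$ does not increase $J$, so assume $|V|\le L$. Then
$$J(V)\ge2\int_D\big(\xi:\nabla V+V\cdot\operatorname{div}\xi\big)=2\int_D\big(\xi:\nabla U+U\cdot\operatorname{div}\xi\big)=J(U).$$
So $U$ is a local minimizer, and the points $(\phi(t_n),0)$ lie in $S_3$ for large $n$. ∎
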